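\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathpazo,cite}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\half}{\tfrac12}
\begin{document}

\begin{center}
{\Large\bf On the phase space of half-BPS branes\\[4pt] in exceptional generalised geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which brane charges can be realised by the current algebra of exceptional generalised geometry. The result holds for all $E_{d(d)}$ with $d\geq4$, including $E_{11}$, and for all branes of positive dimension. A realisation exists precisely if the charge carries no index along the section. It is constructed from a coadjoint orbit of the tensor hierarchy, which supplies the world-volume gauge fields. For $\half$-BPS charges, the covariant quadratic constraint on the currents is equivalent to the spatial diffeomorphism constraint, and the Hamiltonian constraint is first class for every generalised metric. For all other charges, the quadratic constraint has no immersed solution. This proves a precise form of the conjectured correspondence between the current algebra and $\half$-BPS branes, exotic branes included. The complete currents of the Kaluza-Klein monopole and of the $5^3$-brane are given as examples.
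\end{abstract}

\section{Introduction and general setting}

Exceptional field theory organises the fields of maximal supergravity into representations of $E_{d(d)}$. Osten proposed that the branes coupling to these fields can be organised in the same way \cite{O21,O24}. The phase space of a $\half$-BPS brane should carry currents valued in the tensor hierarchy, and its Hamiltonian should be the norm of the lowest current in the generalised metric. So far this proposal rests on examples. We prove the following statement, whose precise form is given in section \ref{sec:results}:
\begin{center}
\textit{A brane charge admits a Hamiltonian world-volume theory of this form if and only if it is $\half$-BPS\\ and carries no index along the directions on which the background depends.}
\end{center}
The currents of D-branes and M-branes were extracted from their actions in \cite{HKi,HKa1,HKa2}. Covariant actions with a constrained charge appeared in \cite{SU,AB}, and the currents were related to QP-manifolds in \cite{A18,A21}. The hierarchy of brane charge constraints was introduced in \cite{O23} and solved there for small $d$. It was extended to $E_{7(7)}$ and $E_{8(8)}$ in \cite{O24}, with the Kaluza-Klein monopole \cite{BJO} as an example.

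Most recently, O'Connor and Osten \cite{OO} conjectured gauged $\sigma$-models for arbitrary exotic branes and developed the case of zero-branes. They also remark that solutions of the constraints appear to be in one-to-one correspondence with $\half$-BPS branes. Actions for individual exotic branes had been obtained earlier by duality, for instance in \cite{EL,KSY}.

\subsection{Algebraic input}

\paragraph{Tensor hierarchy.} Let $\g=\mathfrak e_{d(d)}$ with $d\geq4$, and let $G$ be the associated group. For $d\geq9$ we use the minimal Kac-Moody group and restricted duals. Derivatives take values in the highest weight module $\R_1^*=R(\lambda)$.

The hierarchy is the untruncated positive part $\B_+=\bigoplus_{p\geq1}\R_p$ of the Borcherds superalgebra described in \cite{CP}. It is generated by the odd space $\R_1$, subject to the vanishing of the component of $S^2\R_1$ dual to $R(2\lambda)$. Its bracket is the $\bullet$-product. Level $-1$ of the superalgebra is $\R_1^*$, normalised such that
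\begin{equation}
z\big([[k,U],U']\big)=Z(k\otimes z)(U,U'),\qquad Z=(\lambda,\lambda)-\Omega ,\label{Z}
\end{equation}
for $k,z\in\R_1^*$ and $U,U'\in\R_1$. Here $\Omega$ is the split Casimir of $\g$. The $Y$-tensor is
\[
Y(k\otimes z)=Z(k\otimes z)-k\otimes z+z\otimes k .
\]
On $S^2\R_1^*=R(2\lambda)\oplus\R_2^*$ it vanishes on the first summand and is invertible on the second. A non-zero $z$ obeys $Y(z\otimes z)=0$ if and only if it is $G$-conjugate to a highest weight vector \cite{PK}.

\paragraph{Roots.} A root of $\mathfrak e_N$ is an integer vector $(j_1,\dots,j_N)$ with sum $3\ell$ and norm $\sum j_i^2-\ell^2$. The roots with $\ell=0$ are those of $\mathfrak{sl}(N)$. For $\ell>0$ all entries are non-negative, because that part of the algebra is generated by a three-form.

Put $\hat\g=\mathfrak e_{d+n}$ with $n\geq2$ and invariant form $\langle\cdot,\cdot\rangle$. Let $W$ denote the last $n$ directions, and define the \textit{level} as the sum of the entries along $W$. Level zero contains $\g\oplus\mathfrak{sl}(W)$, and level one is $W\otimes\R_1$. Projecting onto totally antisymmetric $W$-tensors gives an equivariant surjective homomorphism
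\begin{equation}
\hat\g_{>0}\longrightarrow\bigoplus_{p\geq1}\Lambda^pW\otimes\R_p,\qquad X\mapsto\bar X .\label{hom}
\end{equation}
This is shown for finite-dimensional $\g$ in \cite{HJL,P12}. For any $d$ it follows from the Serre presentations. The algebra $\hat\g_{>0}$ is generated by $W\otimes\R_1$, with relations $\Lambda^2W\otimes R(2\lambda)^*$ and further relations that are symmetric in $W$. Taking antisymmetric parts leaves the presentation of $\B_+$. We therefore label a weight of $\R_p$ by $(j_1,\dots,j_d)$ if it corresponds to the root $(j_1,\dots,j_d;1^p)$.

\paragraph{Sections.} A section $S\subset\R_1^*$ is the span of some of the basis vectors $k^m$ of the standard M-theory or type IIB section. Omitting a basis vector means that the background has an isometry. Let $e_m\in\R_1$ be the dual weight vectors and write $A^m=k^m(A)$, which vanishes unless $A$ has level one.

In the M-theory section, $e_m$ has label $j_i=-\delta_{im}$. By \eqref{Z}, a weight vector $A\in\R_p$ satisfies
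\begin{equation}
[[k^m,e_m],A]=(p+j_m)A\qquad\text{(no sum)}.\label{j}
\end{equation}
In the IIB section, $e_1$ and $e_2$ are replaced by the vector with label $(1,1,0,\dots)$. This vector is Weyl conjugate to $e_3$, and we use \eqref{j} to define its $j_m$. In both cases the description of the roots gives:
\begin{equation}
j_m(e_{m'})=-\delta_{mm'},\qquad\text{and $e_m$ is the only weight at positive level with $j_m<0$.}\label{pos}
\end{equation}
The same holds in $\hat\g_{>0}$, with $W\otimes e_m$ in place of $e_m$. The generalised Lie derivative on $\R_p$ is
\begin{equation}
\mathcal L_UA=U^m\partial_mA+[[k^m,\partial_mU],A]-p\,(\partial_mU^m)A .\label{Lie}
\end{equation}

\paragraph{Charges.} Fix $P\geq1$ and set $n=P+1$. A $P$-brane charge is a non-zero $q\in\R_n^*$. Choose a basis $\theta^0,\dots,\theta^P$ of $W$ with $\int\theta^0\cdots\theta^P=1$, and define $\hat q\in\hat\g_{-n}$ by $\langle\hat q,X\rangle=\int q(\bar X)$. We call $q$
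\begin{itemize}
\item \textit{admissible} if it is supported on weights with $j_m=0$ for all $k^m\in S$;
\item \textit{$\half$-BPS} if $\hat q$ is $G$-conjugate to a real root vector.
\end{itemize}
The second condition is the standard real root criterion \cite{K11,BMR}.

\paragraph{Geometry.} A generalised metric is a form $\cH(z,z')=(\mathcal Vz,\mathcal Vz')_0$ on $\R_1^*$. Here $(\cdot,\cdot)_0$ is the contravariant form, with the usual Lorentzian signs if time is among the $d$ directions. The vielbein $\mathcal V(x)$ is a product of scalings, elements of $G$ and exponentials of possibly infinite sums of raising operators. The latter act by finite sums on $\R_1^*$. The only property we need is that $Y$ is symmetric with respect to $\cH\otimes\cH$.

\subsection{The current algebra}

Let $\Sigma$ be a closed oriented $P$-manifold with local coordinates $\sigma^a$. Form-valued coefficients are written on the left and commuted with the usual graded signs. Following \cite{O24}, a \textit{realisation} with charge $q$ is a Poisson algebra of fields on $\Sigma$ with the following structure.
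\begin{itemize}
\item It contains Poisson-commuting \textit{embedding fields} $x^m$, and \textit{currents} $t_A\in\Omega^{n-p}(\Sigma)$ that are linear in $A\in\R_p$. They equal $q(A)$ for $p=n$, and only finitely many weight components are non-zero.
\item For $\Lambda=\epsilon A$ with $\epsilon\in\Omega^{p-1}(\Sigma)$, put $t(\Lambda)=\epsilon\wedge t_A$ and $J[\Lambda]=\int_\Sigma t(\Lambda)$. The \textit{current algebra} is
\begin{equation}
\{J[\Lambda],J[\Lambda']\}=\int_\Sigma t([\dd\Lambda,\Lambda']),\qquad\{J[\Lambda],x^m\}=\Lambda^m .\label{CA}
\end{equation}
Our overall sign is opposite to that of \cite{O24}.
\item \textit{Generalised covariance} holds: for $U(x)\in\R_1$ and $A(x)\in\R_p$,
\begin{equation}
\{J[U],J[\epsilon A]\}=J[\epsilon\,\mathcal L_UA].\label{cov}
\end{equation}
\end{itemize}
Define densities $z\in\R_1^*$ and $\Q^a\in\R_2^*\subset S^2\R_1^*$ by
\[
t_U=z(U)\,\dd^P\sigma,\qquad\dd\sigma^a\wedge t_{[U,U']}=\Q^a(U,U')\,\dd^P\sigma .
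\]
The proposed Hamiltonian and spatial diffeomorphism constraint are
\begin{equation}
H[N]=\half\int\dd^P\sigma\,N\,\cH(z,z),\qquad Y(z\otimes z)=0 .\label{constraints}
\end{equation}
The second equation is the condition $\eta^{\mathcal M,KL}z_Kz_L=0$ of \cite{O24}.

\subsection{Open problems and new results}\label{sec:results}

Beyond the known examples, it was not known whether \eqref{CA} can be represented by a skew-symmetric bracket that obeys the Jacobi identity. Nor was it known which charges occur, or whether \eqref{constraints} is a consistent system of constraints. We prove four statements, for every $d\geq4$, $P\geq1$ and section $S$.
\begin{enumerate}
\item[\textbf{A.}] \textit{A realisation with charge $q$ exists if and only if $q$ is admissible. One is then given explicitly by \eqref{t}, in terms of the $x^m$, their momenta and finitely many closed forms.}
\item[\textbf{B.}] \textit{If, in any realisation, $Y(z\otimes z)$ vanishes at a point where $x$ is an immersion, then $q$ is $\half$-BPS. Conversely, for admissible $\half$-BPS charges the realisation of} A \textit{satisfies}
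\begin{equation}
Y(z\otimes z)=2\,\Q^a\,\cP_a ,\label{sug}
\end{equation}
\textit{where $\cP_a$ generates the diffeomorphisms of $\Sigma$. On immersions, $Y(z\otimes z)=0$ is equivalent to $\cP_a=0$.}
\item[\textbf{C.}] \textit{For these charges, $H$ and $\cP_a$ close into a hypersurface deformation algebra for every generalised metric.}
\item[\textbf{D.}] \textit{Up to duality and rescaling there is exactly one $\half$-BPS charge for each $P\neq5$, that of the D$P$-brane. For $P=5$ there are two, those of the D5- and the M5-brane.}
\end{enumerate}
In D, the string and the M2-brane count as duals of D1 and D2. The division into vector and tensor branes is familiar from compactifications \cite{BMR}. We include a proof for all $d$ because it identifies the theories constructed in A--C.

Statement A shows that the brane charge constraints alone also admit non-BPS solutions. The correspondence suggested in \cite{O24,OO} becomes true once the quadratic constraint is included.

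\section{The brane charge constraints}\label{sec:BC}

For field-dependent parameters, \eqref{CA} gives
\[
\{J[U],J[\epsilon A]\}=\int_\Sigma\epsilon\wedge\big(U^mt_{\partial_mA}-A^mt_{\partial_mU}+\dd x^m\wedge t_{[\partial_mU,A]}\big).
\]
Since $\partial_mU$ is arbitrary, \eqref{cov} is equivalent to
\begin{equation}
\dd x^m\wedge t_{[U,A]}=t_{[[k^m,U],A]}-p\,U^mt_A+A^mt_U,\qquad U\in\R_1,\ A\in\R_p .\label{BC}
\end{equation}

\paragraph{Comparison with the known form.} Put $D^m=\frac1p\,\mathrm{ad}\,k^m$ on $\R_p$. The constraints of \cite{O23,O24} have the form
\begin{equation}
\dd x^m\wedge t_A=t_{D^mA},\qquad p\geq2 .\label{D}
\end{equation}
The symmetric part of \eqref{BC} at $p=1$ is \eqref{D} at $p=2$. Suppose that \eqref{D} holds on $\R_p$. Its Poisson bracket with $J[\epsilon U]$ gives
\[
t_{[U,D^mA]}=U^mt_A-\dd x^m\wedge t_{[U,A]} .
\]
Together with $[[k^m,U],A]=[k^m,[U,A]]+[U,[k^m,A]]$, this turns \eqref{BC} into \eqref{D} for $[U,A]\in\R_{p+1}$. Hence \eqref{BC} is equivalent to the hierarchy \eqref{D}, supplemented by its own antisymmetric part at $p=1$.

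In \cite{O24} that antisymmetric part is assigned to additional currents, in the $\mathbf 1$ of $E_{7(7)}$ and the $\mathbf{248}$ of $E_{8(8)}$. These must vanish, because a bracket $\int\epsilon'\dd\epsilon\wedge\Q(U,U')$ is skew-symmetric only if $\Q$ is symmetric and closed. We also set to zero the singlet that \cite{O24} adds to $\R_1$ for $E_{8(8)}$.

\paragraph{Admissibility is necessary.} Set $U=e_m$ in \eqref{BC}. By \eqref{j}, every weight vector $A$ other than $e_m$ obeys
\begin{equation}
j_m(A)\,t_A=\dd x^m\wedge t_{[e_m,A]}\qquad\text{(no sum)}.\label{jt}
\end{equation}
At $p=n$ the right-hand side vanishes, so $q$ is admissible. This is one half of A.

Applying \eqref{jt} to $[e_m,A]$ and using $[e_m,[e_m,A]]=0$, we also find that in every realisation
\begin{equation}
t_A=0\qquad\text{if }j_m(A)\geq2 .\label{two}
\end{equation}

\section{Phase space from a coadjoint orbit}\label{sec:orbit}

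Now let $q$ be admissible. Let $\mathcal I\subset\B_+$ be the sum of all weight spaces other than those of the $e_m$. Let $\B'\subset\mathcal I$ be the sum of the weight spaces with $j_m=0$ for all $m$. By \eqref{pos}, both are subalgebras, the projection $\mathcal I\to\B'$ is a homomorphism, and $[e_m,e_{m'}]=0=[e_m,\B']$.

\paragraph{The orbit.} Since $q$ has finite support, $\B'$ acts on it through a finite-dimensional nilpotent quotient. The coadjoint orbit $\cO'$ is a graded symplectic manifold \cite{Kos}. It has one coordinate of degree $p$ for each basis vector of $\B'_p$ modulo the radical of $q([\cdot,\cdot])$, so that $1\leq p\leq P$. This pairing of world-volume fields by the charge is also the one seen in the Wess-Zumino terms of \cite{BR}.

The functions $\tau_A=q(\Ad_gA)$ have degree $n-p$, and their graded bracket is $\tau_{[A,B]}$. Because all degrees are positive, Moser's proof of the Darboux theorem involves only polynomial flows. It gives global homogeneous coordinates $f^I$ with constant brackets.

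Adjoin coordinates $\xi^m$ of degree $1$ and $\pi_m$ of degree $P$, with $\{\pi_m,\xi^{m'}\}_\cO=\delta_m^{m'}$. Call the resulting manifold $\cO$ and its coordinates $y=(\xi,\pi,f)$. Extend $\tau$ by zero to $\mathcal I$, and define
\begin{equation}
t_{e_m}=\pi_m,\qquad t_A=\tau\big(e^{\mathrm{ad}(\xi^me_m)}A\big)=\sum_{r\geq0}\frac1{r!}\,\xi^{m_1}\cdots\xi^{m_r}\,\tau_{[e_{m_r},\dots[e_{m_1},A]\dots]}\quad(A\in\mathcal I).\label{t}
\end{equation}
The second formula composes an automorphism with the homomorphism $\mathcal I\to\B'$. It also satisfies $\partial t_A/\partial\xi^m=t_{[e_m,A]}$. Therefore
\begin{equation}
\{t_A,t_B\}_\cO=t_{[A,B]},\qquad\{t_A,\xi^m\}_\cO=A^m\label{moment}
\end{equation}
on all of $\B_+$. At level $n$ we have $t_A=q(A)$, by admissibility.

\paragraph{The constraints.} We verify \eqref{BC} with $\xi^m$ in place of $\dd x^m$. Fix $m$ and drop this index. For a weight vector $B$ other than $e$, formula \eqref{t} shows that
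\begin{equation}
[e,B]=0\ \text{ if }j(B)=0,\qquad t_B=\xi\,t_{[e,B]}\ \text{ if }j(B)=1,\qquad t_B=0\ \text{ if }j(B)\geq2 .\label{cases}
\end{equation}
In particular $\xi\,t_B=0$ whenever $j(B)\geq1$. It suffices to consider weight vectors $U$ and $A$.
\begin{itemize}
\item If $U=A=e$, both sides of \eqref{BC} vanish. If $U=e$ and $A\neq e$, the claim is $j(A)t_A=\xi\,t_{[e,A]}$, which follows from \eqref{cases}.
\item If $U,A\neq e$, the claim is $t_B=\xi\,t_{[U,A]}$ for $B=[[k,U],A]$. Here $j(B)=j(U)+j(A)+1$, so both sides vanish unless $j(U)=j(A)=0$. In that case $[e,[k,U]]=U$ and $[e,A]=0$. Thus $[e,B]=[U,A]$, and \eqref{cases} gives the claim.
\item If $U\neq e$ and $A=e$, the claim is $t_B=\xi\,t_{[e,U]}$ for
\[
B=[[k,U],e]+U=[k,[e,U]]-j(U)\,U .
\]
For $j(U)=0$ both $B$ and $[e,U]$ vanish. For $j(U)\geq2$ both sides vanish by \eqref{cases}. For $j(U)=1$, equation \eqref{j} gives $[e,B]=[e,U]$, and \eqref{cases} applies.
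\end{itemize}

\paragraph{The fields.} We pass to field theory by a special case of the construction in \cite{A21}. Set $\xi^m=\dd x^m$. Let $\pi_m$ be the canonical momenta, with $\{\int\epsilon\,\pi_m,x^{m'}\}=\epsilon\,\delta_m^{m'}$. Let each $f^I$ be a closed form of the appropriate degree, with
\[
\Big\{\int\epsilon_If^I,\int\epsilon'_Jf^J\Big\}=\int\{\dd\epsilon_I\,f^I,\epsilon'_Jf^J\}_\cO .
\]
By Stokes' theorem this bracket is well defined and skew-symmetric. It satisfies the Jacobi identity because it is constant.

Let $F(\sigma,y)$ and $F'(\sigma,y)$ be polynomials in $y$ with form-valued coefficients and total degree $P$. All the $y$ are closed forms, so $\dd$ acts only on the coefficients. The chain rule therefore gives
\begin{equation}
\Big\{\int F,\int F'\Big\}=\int\{\dd F,F'\}_\cO,\qquad\Big\{\int F,x^m\Big\}=\{F,\xi^m\}_\cO .\label{derived}
\end{equation}
For $F=t(\Lambda)$, equations \eqref{moment} and \eqref{derived} yield \eqref{CA}. Since \eqref{BC} holds, so does \eqref{cov}. This completes the proof of A.

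Nothing special happens at $\R_{9-d}$. For $d\geq8$ the generalised Lie derivatives close only up to ancillary transformations. By \eqref{cov} and the Jacobi identity, these terms drop out of $J$.

\paragraph{Transitivity.} Fix a point of $\Sigma$ and identify $\theta^a=\dd\sigma^a$, spanning $W'\subset W$. For $X\in\bigoplus_p\Lambda^pW'\otimes\R_p$, the flow of $\{t(X),\cdot\}_\cO$ replaces $t$ by $t\circ\Ad_{e^X}$. These flows reach every value of $y$ from $y=0$, where $t=q$:
\begin{itemize}
\item elements of $\B'$ move $f$ over $\cO'$;
\item the $e_m$ translate $\xi$;
\item for $A_0\in\B'_n$ with $q(A_0)=1$ one has $t_{D^mA_0}=\xi^m$, so these elements translate $\pi$.
\end{itemize}
Hence at every point of $\Sigma$
\begin{equation}
t=q\circ\Ad_g\qquad\text{for some }g\in\exp\Big(\bigoplus_p\Lambda^pW'\otimes\R_p\Big).\label{orbit}
\end{equation}
In other words, $\cO$ is the coadjoint orbit of $q$ under the whole hierarchy $\B_+$. It does not depend on $S$, and it transforms covariantly under $G$.

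\section{Spatial diffeomorphisms and the BPS condition}\label{sec:BPS}

The quadratic constraint in \eqref{constraints} is the $\half$-BPS condition for particle charges \cite{OP}. It also serves as a Virasoro constraint on the enlarged world-volumes of \cite{LS}. To relate it to the $P$ diffeomorphisms of $\Sigma$, we combine $z$ and $\cP_a$ into a single element of $\hat\g$.

\paragraph{The generator.} Let $\omega$ be the constant symplectic form of $\cO$. We normalise it such that a function $F$ of degree $n$ varies by $\omega(\{F,y\}_\cO,\delta y)$. For a vector field $v$ on $\Sigma$, the operator $\iota=\theta^0\iota_v$ is an even derivation of $\Lambda W$. Define $\cP_a$ by
\begin{equation}
\theta^0\,v^a\cP_a\,\dd^P\sigma=\half\,\omega(\iota y,y).\label{P}
\end{equation}
Thus $\cP_a$ is $\pi_m\partial_ax^m$ plus a term quadratic in $f$.

The $(P+1)$-form $\omega(\delta y,y)$ vanishes on $\Sigma$. Applying $\iota$ to it shows that the variation of \eqref{P} is $\omega(\iota y,\delta y)$. By \eqref{derived}, $\cP[v]=\int v^a\cP_a\,\dd^P\sigma$ therefore generates $\delta x=\iota_v\dd x$ and $\delta y=\dd\iota_vy$. This is the Lie derivative along $v$.

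Along the flow $\delta y=\{t(X),y\}_\cO$, the variation $\omega(\iota y,\delta y)$ is minus the change of $t(X)$ under $y\to y+\iota y$. Since $t(X)$ is also a $(P+1)$-form, $\iota\,t(X)=0$. It follows that
\begin{equation}
\delta_X\big(\theta^0\,v^a\cP_a\,\dd^P\sigma\big)=t(\iota X).\label{dP}
\end{equation}

\paragraph{A quadratic equation.} Order the directions such that $\theta^0$ comes last. Deleting the last node of $\hat\g$ leaves $\tilde\g=\mathfrak e_{d+P}$, with group $\tilde G$. The part $\hat R\subset\hat\g$ of degree $-1$ in $\theta^0$ is an integrable highest weight module of $\tilde\g$. Its highest weight vector is the negative simple root vector $f_*$ of the deleted node. For $\zeta\in\hat R$, consider the equation
\begin{equation}
\langle[\zeta,X],[\zeta,X']\rangle=2\,\langle\zeta,X\rangle\langle\zeta,X'\rangle\qquad\text{for all $X,X'$ of degree $+1$ in $\theta^0$.}\label{E}
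\end{equation}
It holds for $\zeta=f_*$, because $[f_*,[f_*,X]]=-2\langle f_*,X\rangle f_*$. This is the $\mathfrak{sl}(2)$ relation if $X$ is the opposite root vector. For any other root vector $X$, the left-hand side would have a root with coefficients of both signs, so both sides vanish.

The difference of the two sides of \eqref{E} is a $\tilde\g$-equivariant linear function of $\zeta\otimes\zeta$. The solutions are therefore invariant under $\tilde G$ and under $\exp\tilde\g_{>0}$. Moreover, a weight of an integrable highest weight module with the same norm as the highest weight is Weyl conjugate to it \cite[Prop.~11.4]{Kac}. Hence every real root vector in $\hat R$ solves \eqref{E}, and so does $\hat q$ whenever $q$ is $\half$-BPS.

\paragraph{Proof of \eqref{sug}.} Use \eqref{hom} to lift $g$ in \eqref{orbit} to $\hat g\in\exp\tilde\g_{>0}$, and put $\zeta=\Ad_{\hat g}^{-1}\hat q$. This solves \eqref{E}. Write $\zeta=\zeta_0+\zeta_1+\dots$, with $\zeta_p$ at level $-p$. By construction,
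\begin{equation}
\langle\zeta,X\rangle=\int t(\bar X)\qquad\text{for }X\in\hat\g_{>0}.\label{zeta}
\end{equation}
In particular $\zeta_1=\theta_0^*\otimes z$, where $\theta_0^*$ is dual to $\theta^0$.

To find $\zeta_0$, let $K_v\in\mathfrak{sl}(W)$ be the element that acts on $W$ as $\iota$. Under $\hat g\to\hat ge^X$, the pairing $\langle\zeta,K_v\rangle$ varies by
\[
\langle\zeta,[X,K_v]\rangle=-\int t(\iota\bar X).
\]
Compare this with \eqref{dP}. Both $\langle\zeta,K_v\rangle$ and $\cP_a$ vanish at $\hat g=1$, so $\langle\zeta,K_v\rangle=-v^a\cP_a$. The invariant form on $\mathfrak{sl}(W)$ is the trace form. Hence $\zeta_0$ is the map $\theta^0\mapsto-\cP_a\theta^a$.

Now take $X=\theta^0U$ and $X'=\theta^0U'$ in \eqref{E}. Only three terms on the left have total level zero:
\begin{equation}
\langle[\zeta_1,X],[\zeta_1,X']\rangle+\langle[\zeta_0,X],[\zeta_2,X']\rangle+\langle[\zeta_2,X],[\zeta_0,X']\rangle=2\,z(U)z(U').\label{three}
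\end{equation}
By invariance of the form, the first term is the split Casimir of the level zero subalgebra, applied to $\zeta_1\otimes\zeta_1$. The root vectors of $\mathfrak{sl}(W)$ do not contribute. The rest differs from $\Omega$ by a constant, which equals $2-(\lambda,\lambda)$, as one sees on the highest weight. The first term is therefore
\[
2\,z(U)z(U')-Y(z\otimes z)(U,U').
\]
By \eqref{zeta}, the second term is
\[
\langle\zeta_2,[X',[\zeta_0,X]]\rangle=-\cP_a\int t([\theta^0U',\theta^aU])=\cP_a\int\theta^0\theta^a\,t_{[U,U']}=\cP_a\Q^a(U,U').
\]
The third term has the same value. Inserting all three into \eqref{three} gives \eqref{sug}.

By \eqref{D}, the currents at level two include all the forms $\dd x^{m_1}\wedge\dots\wedge\dd x^{m_{P-1}}$. Where $x$ is an immersion, these span $\Lambda^{P-1}W'$, so the $\Q^a$ are linearly independent. At such points $Y(z\otimes z)=0$ is equivalent to $\cP_a=0$.

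\paragraph{The converse.} Take any realisation. Suppose that $Y(z\otimes z)=0$ at a point where, after relabelling, $\dd x^1\wedge\dots\wedge\dd x^P\neq0$. Grade $z$ by $j_1+\dots+j_P$. By \eqref{two} the degree is at most $P$. By \eqref{jt}, the component of degree $P$ is a non-zero multiple of
\[
z_0:\ U\mapsto q([e_P,\dots[e_1,U]\dots]).
\]
Since $Y$ preserves the grading, $Y(z_0\otimes z_0)=0$.

The root vectors $\theta^ae_a$, for $a=1,\dots,P$ and without summation, belong to $P$ commuting $\mathfrak{sl}(2)$ subalgebras of $\tilde\g$. Under each of them $\hat q$ has weight $-1$, because $q$ is admissible. It is annihilated by each lowering operator, since otherwise there would be a root at level $n+1$ with $j_a=-1$, contrary to \eqref{pos}. The product of the $P$ Weyl reflections therefore maps $\hat q$ to
\[
\pm[\theta^1e_1,\dots[\theta^Pe_P,\hat q]\dots]=\pm\,\theta_0^*\otimes z_0 .
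\]
Thus $z_0\neq0$, and $z_0$ is $G$-conjugate to a highest weight vector. Consequently $\hat q$ lies in the $\tilde G$-orbit of the line through $f_*$.

By the Bruhat decomposition \cite{PK}, $\hat q=c\,u\,wf_*$. Here $c$ is a scalar, $w$ is a Weyl element and $u$ is a product of positive real root elements. The component of lowest level is $c\,u_0\,wf_*$, where $u_0\in G\times\mathrm{SL}(W')$ is obtained from $u$ by dropping all factors of positive level. But $\hat q$ is homogeneous in the level and invariant under $\mathrm{SL}(W')$. It is therefore $G$-conjugate to the real root vector $c\,wf_*$. This completes the proof of B.

\paragraph{A non-BPS solution.} The type IIB seven-brane charges form an $\mathrm{SL}(2)$ triplet, with labels $(3,1)$, $(2,2)$ and $(1,3)$. All three are admissible for the IIB section, so each solves \eqref{CA} and \eqref{D}.

The middle one corresponds to a root of norm $0$. A root vector $\zeta$ can obey \eqref{E} only if its root has norm $2$, as one sees by taking $X=X'$ dual to $\zeta$. So this charge is not $\half$-BPS, and it is excluded only by the quadratic constraint.

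\section{The Hamiltonian constraint and external space}

Let $q$ be admissible and $\half$-BPS. In $\{H[N],H[N']\}$, the terms from the bracket of $z$ with $\cH(x)$ are proportional to $NN'$ and cancel. The remainder is \eqref{CA} with $\Lambda=N\cH z$ and $\Lambda'=N'\cH z$. The currents are closed forms, so an integration by parts gives
\[
\{H[N],H[N']\}=\half\int\dd^P\sigma\,(N'\partial_aN-N\partial_aN')\,(\cH\otimes\cH)(\Q^a,z\otimes z).
\]
By \eqref{sug}, $z\otimes z=2\cP_b\,Y^{-1}\Q^b+w$ with $w\in R(2\lambda)=\ker Y$. The vector $w$ is orthogonal to $\Q^a$, since $\Q^a$ lies in the image of the symmetric operator $Y$. Therefore
\begin{align}
\{H[N],H[N']\}&=\int\dd^P\sigma\,(N'\partial_aN-N\partial_aN')\,G^{ab}\,\cP_b,& G^{ab}&=(\cH\otimes\cH)(\Q^a,Y^{-1}\Q^b),\nonumber\\
\{\cP[v],H[N]\}&=-H[L_vN],&\{\cP[v],\cP[v']\}&=-\cP\big[[v,v']\big].\label{dirac}
\end{align}
The second line holds because $\cP[v]$ generates the Lie derivative $L_v$, with $N$ a density of weight $-1$. This proves C. No field equation for the background has been used.

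\paragraph{External space.} For $d=11$, $\R_1^*$ is the vector representation of $E_{11}$ \cite{W03}, and $H\approx0$ is the mass-shell constraint in the full spacetime. The tensor hierarchy gauge fields are then components of $\mathcal V$. All expressions remain finite, because $z$ has finitely many components.

To recover the split used in \cite{O24}, let $x^\mu$ be the external coordinates. By \eqref{t}, the components of $z$ are $\pi_\mu$ and
\[
\dd x^{\mu_1}\wedge\dots\wedge\dd x^{\mu_{p-1}}\wedge t^{(p)},\qquad p\geq1,
\]
where $t^{(p)}$ are the currents of the internal hierarchy. For vanishing external gauge fields, $\cH(z,z)$ is the sum of the squared norms of these components.

The Hamiltonian in eq.~(3.1) of \cite{O24} contains only $\pi_\mu$ and the term with $p=1$. The other terms are needed as soon as the brane extends in external space. For the string, $p=2$ supplies the tension term $g_{\mu\nu}\partial_\sigma x^\mu\partial_\sigma x^\nu$.

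\section{The brane scan}\label{sec:scan}

We prove D by the classical reduction argument for Cremona transformations. A $\half$-BPS charge is conjugate to one with a real root $(j_1,\dots,j_d;1^n)$, so that
\begin{equation}
n+\sum_ij_i=3\ell,\qquad n+\sum_ij_i^2-\ell^2=2 .\label{real}
\end{equation}
Since $n\geq2$, we have $\ell\geq1$ and $j_i\geq0$. The Weyl group of $\g$ is generated by permutations and by the reflection that subtracts $j_1+j_2+j_3-\ell$ from each of $j_1,j_2,j_3$ and $\ell$. Choose a representative with minimal $\ell$ and $j_1\geq j_2\geq\cdots$. Then $j_1+j_2+j_3\leq\ell$.

On the other hand, a positive real root of $\hat\g$ has positive product with some simple root. Applying this after sorting all $d+n$ entries shows that the three largest of them sum to more than $\ell$. This forces $j_3=0$, and three cases remain.
\begin{itemize}
\item If $j_2\geq1$, then $\ell=j_1+j_2$ and $n=2\ell$. Equation \eqref{real} becomes $(j_1-1)(j_2-1)=0$. So $(j_1,j_2)=(\ell-1,1)$, which is the D$P$-brane with odd $P=2\ell-1\geq3$.
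\item If $j_2=0$ and $j_1\geq1$, then $j_1$ equals $\ell$ or $\ell-1$. In the first case \eqref{real} gives $\ell=1$ and $P=1$, the string. The second case is the D$P$-brane with even $P=2\ell\geq4$.
\item If $j_1=0$, then $3\ell-\ell^2=2$. The solutions $\ell=1,2$ are the M2- and the M5-brane.
\end{itemize}
All these vectors are real roots of $\hat\g$, since repeated reflection reduces them to $(1^3)$. Their root vectors are $\mathfrak{sl}(W)$ singlets, because adding a root of $\mathfrak{sl}(W)$ would give norm $4$. By \eqref{hom} they therefore define charges.

The two five-branes are inequivalent: the pairing $q([\cdot,\cdot])$ on $\R_3$ vanishes for D5 but not for M5, as the next section shows. This proves D. The charges with $P\geq10$ are formal, as their world-volumes do not fit into ten dimensions.

\paragraph{Exotic branes.} Take any positive real root of $E_{11}$ with $P+1\geq2$ entries equal to $1$, which mark the world-volume directions. Moving these entries to $W$ gives a $\half$-BPS charge for $d=11$. Its non-zero labels are the entries $j_i\geq2$, which mark the special directions of the brane. By A, a realisation exists exactly when the section omits these directions. The isometries required by exotic branes are thus a consequence of the current algebra.

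For a diagonal metric with radii $R_i$ in the special directions, the term of \eqref{t} with $P$ factors of $\dd x$ contributes $\prod_iR_i^{2j_i}\det\gamma$ to $\cH(z,z)$. Here $\gamma$ is the induced metric. This is the expected dependence of the tension on the radii, which also underlies the proposal of \cite{OO}. The remaining terms of \eqref{t} supply the couplings to the world-volume gauge fields and to the dual scalars.

\section{Examples}

We list the components of $z$ up to signs and omit wedge products.

\paragraph{M-branes.} For the maximal M-theory section, $\B'$ is generated by one odd element $a$ at level three. It is spanned by $a$ and $[a,a]$, so the only admissible charges are those of M2 and M5. The orbit $\cO'$ is a point for M2. For M5 it has a single self-conjugate coordinate $h=\tau_a$ of degree three. Formula \eqref{t} gives
\begin{equation}
z_{\rm M2}=(\pi_m,\ \dd x^{m_1}\dd x^{m_2}),\qquad z_{\rm M5}=(\pi_m,\ \dd x^{m_1}\dd x^{m_2}h,\ \dd x^{m_1}\cdots\dd x^{m_5}).\label{M}
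\end{equation}
These are the currents of \cite{HKa1,HKa2}. The non-zero bracket of $h$ with itself, which was missing in \cite{O23}, is $q([a,a])$. It lies at level six, beyond the truncation used there.

\paragraph{D-branes.} For the type II sections, $\B'$ is generated by an even element $b$ at level two and an element $c$ at level one (IIA) or two (IIB) \cite{CJLP}. The elements linear in $c$ are obtained recursively from $c_{r+2}=[b,c_r]$. The D$P$-brane charge is dual to $c_n$.

For $P\geq2$, the only non-zero pairing is $q([b,c_{n-2}])=1$. The orbit has conjugate coordinates $F=\tau_{c_{n-2}}$ and $E=\tau_b$, of degrees $2$ and $P-1$, and $\tau_{c_{n-2r}}=F^r/r!$. Hence
\begin{equation}
z_{\mathrm DP}=\Big(\pi_m,\ \ \dd x^mE,\ \ \tfrac1{r!}\,\dd x^{m_1}\cdots\dd x^{m_{P-2r}}F^r\quad(0\leq2r\leq P)\Big),\label{DP}
\end{equation}
as in \cite{HKi}. Closedness of $F$ and $E$ expresses the Bianchi identity and the Gauss law.

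All components of \eqref{DP} refer to real root vectors in a Chevalley basis, which are orthonormal in a flat background. The expansion of a determinant in squared Pfaffians then gives
\[
\cH(z,z)=\pi^2+\gamma_{ab}E^aE^b+\det(\gamma+F).
\]
This is the Dirac-Born-Infeld constraint.

\paragraph{The Kaluza-Klein monopole.} This charge has $P=6$ and $j_w=2$ for one direction $w$. It is the D6 charge. In M-theory notation, with $m\neq w$, the currents \eqref{DP} read
\begin{align}
z_m&=\pi_m,& z^{wm}&=\dd x^mE,& z^{wm_1\dots m_4}&=\dd x^{m_1}\cdots\dd x^{m_4}F,\nonumber\\
z_w&=\tfrac16F^3,& z^{m_1m_2}&=\half\,\dd x^{m_1}\dd x^{m_2}F^2,& z^{wm_1\dots m_6,w}&=\dd x^{m_1}\cdots\dd x^{m_6}.
\end{align}
Setting $F=E=0$ gives the currents of \cite{O24}. This truncation does not represent the full algebra \eqref{CA}, since the bracket of $z^{wm}$ with $z^{wm_1\dots m_4}$ is proportional to the non-zero current $\dd x^m\dd x^{m_1}\cdots\dd x^{m_4}$. The vector field of the monopole is therefore required by the current algebra.

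\paragraph{The $5^3$-brane.} This charge has $P=5$ and label $(2,2,2,0,\dots)$. The reflection of section \ref{sec:scan} maps it to the M5 charge. Let $u,v,w\in\{1,2,3\}$ be distinct, and let $m>3$.

Besides $x^m$ and $\pi_m$, the fields are the closed three-form $h$, three closed one-forms $\chi^u$ and their conjugate five-forms $\varpi_u$. Reflecting the weights in \eqref{M} gives
\begin{align}
z_m&=\pi_m,& z^{m_1m_2123}&=\dd x^{m_1}\dd x^{m_2}h,\nonumber\\
z_u&=\chi^v\chi^wh,& z^{m_1m_2m_3uv}&=\dd x^{m_1}\dd x^{m_2}\dd x^{m_3}\chi^u\chi^v,\nonumber\\
z^{vw}&=\varpi_u,& z^{m_1\dots m_4123,u}&=\dd x^{m_1}\cdots\dd x^{m_4}\chi^u,\\
z^{mu}&=\dd x^m\chi^uh,& z^{m_1\dots m_5123,123}&=\dd x^{m_1}\cdots\dd x^{m_5},\nonumber\\
z^{m_1m_2}&=\dd x^{m_1}\dd x^{m_2}\chi^1\chi^2\chi^3 .\nonumber
\end{align}
An action for this brane was obtained by duality in \cite{KSY}. By C, the currents above define a first class system for every generalised metric that is independent of the three special directions, including all its mixed-symmetry components.

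\section{Outlook}

The results concern the classical bosonic dynamics of a single brane, locally in target space. The identification with the standard theories was made at the level of currents and checked for the flat D-brane Hamiltonian. For the comparison with the standard actions in curved backgrounds we rely on \cite{HKi,HKa1,HKa2}. Several questions remain.
\begin{itemize}
\item We defined $\half$-BPS charges algebraically. A supersymmetric extension of $\cO$ should relate \eqref{sug} directly to $\kappa$-symmetry.
\item Zero-branes have no current algebra and were not treated. The $E_{8(8)}$ particle of \cite{OO} carries a different coadjoint orbit, which couples to the constrained fields. An analogous sector might exist for $P\geq1$.
\item Backgrounds with duality monodromy or a Romans mass require a twisted version of section \ref{sec:orbit}, in which the forms $f^I$ are no longer globally defined or closed.
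\end{itemize}

\end{document}
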